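\documentclass[12pt, a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\D}{\Delta}
\newcommand{\vp}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Scal}{Scal}

\title{Conformal metrics with arbitrary total $Q$-curvature on open subsets of closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Omega$ be a non-empty proper open subset of a closed Riemannian manifold of even dimension $n\geq4$. Suppose that no non-zero element of the kernel of the critical GJMS operator $P$ vanishes outside $\Omega$, which is automatic if $\ker P=\R$. We show that the problem
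$$Pu+Q_g=Qe^{nu}\quad\text{in }\Omega,\qquad \int_\Omega Qe^{nu}dv_g=\kappa,$$
is solvable for every smooth $Q>0$ and every $\kappa\in(0,\infty)$, resonant values included, unless $\Omega$ is conformal to $\R^4$. Thus the existence of metrics of constant $Q$-curvature and arbitrary volume, found by Martinazzi, Huang-Ye and Hyder on $\R^n$ for $n\geq5$, is the general rule, even in dimension $4$, and Lin's volume bound characterizes $\R^4$. An example shows that the assumption on the kernel cannot be dropped.
\end{abstract}

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of even dimension $n\geq 4$. Given a non-empty open set $\Omega\subsetneq M$ and $Q\in C^\infty(M)$, we look for smooth solutions of
\begin{equation}\label{eq-1}
Pu+Q_g=Qe^{nu}\quad\text{in }\Omega,\qquad \kappa:=\int_\Omega Qe^{nu}dv_g<\infty.
\end{equation}
Here $Q_g$ is Branson's $Q$-curvature and $P=P_g=(-\D_g)^{n/2}+\dots$ is the critical GJMS operator \cite{Bra,GJMS,GZ}. It is self-adjoint, $P1=0$, and $P_{e^{2u}g}=e^{-nu}P_g$. For $n=4$ it is the Paneitz operator
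\begin{equation}\label{paneitz}
Pv=\D^2v+\dv\left(\left(2\Ric-\tfrac23\Scal g\right)\nabla v\right).
\end{equation}

Problem \eqref{eq-1} says that the metric $e^{2u}g$ on $\Omega$ has $Q$-curvature $Q$ and total $Q$-curvature $\kappa$. For the round sphere these are $(n-1)!$ and $\Lambda_1:=(n-1)!|S^n|$.

The most studied case is the sphere minus a point, that is $\R^n$, with $Q$ constant:
\begin{equation}\label{eq-2}
(-\D)^\frac n2u=(n-1)!e^{nu}\quad\text{in }\R^n,\qquad \kappa=(n-1)!\int_{\R^n}e^{nu}dx.
\end{equation}
The set of possible values of $\kappa$ depends on the dimension.

\medskip
\noindent\textbf{Theorem A} (\cite{Lin,CC}, see also \cite{WY}) \emph{For $n=4$, Problem \eqref{eq-2} is solvable if and only if $0<\kappa\leq\Lambda_1$.}

\medskip
Martinazzi \cite{Mar} discovered that Lin's bound $\kappa\leq\Lambda_1$ fails for $n=6$. Huang-Ye \cite{HY} obtained all values of $\kappa$ for $n=6,10,14,\dots$, and Hyder \cite{Hyd} settled the remaining dimensions, including the odd ones.

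\medskip
\noindent\textbf{Theorem B} (\cite{Mar,HY,Hyd}) \emph{For $n\geq5$, Problem \eqref{eq-2} is solvable for all $\kappa>0$.}

\medskip
The solutions in Theorem B are radial, and symmetry is essential in the proofs. For related results on $\R^n\setminus\{0\}$ see \cite{HMM,KL}.

On curved manifolds the existence theory is of a different kind. On $M$ itself $\kappa$ is a conformal invariant, and a metric of constant $Q$-curvature exists if $\ker P=\R$ and $\kappa$ avoids the resonant values $\Lambda_1,2\Lambda_1,\dots$ \cite{CY,DM,Ndi}. Metrics with finitely many conical points are constructed in \cite{JSY,AWZ} by min-max and degree methods. These methods draw on the topology of the punctured manifold, or on conditions on $Q$ and the cone angles, and compactness may fail at a discrete set of values of $\kappa$.

This leaves the question of which spaces behave as in Theorem A and which as in Theorem B. We answer it under the single assumption
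\begin{equation}\label{K}
\vp\in C^\infty(M),\quad P\vp=0\text{ in }M,\quad \vp=0\text{ on }M\setminus\Omega\quad\Longrightarrow\quad \vp\equiv0. \tag{K}
\end{equation}
If $\ker P=\R$, then \eqref{K} holds for every $\Omega\neq M$, even when only one point is removed. For an arbitrary $(M,g)$ it holds after removing $\dim\ker P$ suitable points. By unique continuation it also holds when $n=4$ and $\Omega$ is not dense, for instance for the interior of any compact $4$-manifold with boundary.

\begin{thm}\label{thm-1}
Let $n\geq4$ be even and let $\Omega$ satisfy \eqref{K}. Assume that $(\Omega,g)$ is not conformally diffeomorphic to $\R^4$. Then Problem \eqref{eq-1} has a solution for every positive $Q\in C^\infty(M)$ and every $\kappa>0$.
\end{thm}

Together with Theorem A and an easy argument for $\kappa\leq0$, this determines all constant $Q$-curvatures of finite volume.

\begin{cor}\label{cor}
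Let $n\geq4$ be even, let $\Omega$ satisfy \eqref{K} and let $\kappa\in\R$. Then $\Omega$ carries a conformal metric of volume $1$ and constant $Q$-curvature $\kappa$, except exactly when $\Omega$ is conformally diffeomorphic to $\R^4$ and $\kappa>\Lambda_1$.
\end{cor}

So Lin's bound is a rigidity property of flat space and not a feature of dimension $4$. For example, perturb the Euclidean metric of $\R^4$ slightly on a compact set, so that the Weyl tensor is not identically zero. Then the new conformal class contains metrics with $Q\equiv6$ and any given volume.

Some assumption like \eqref{K} is necessary. If $\Sigma$ is a closed hyperbolic surface, then $S^2\times\Sigma$ minus a point has no conformal metric of finite volume and constant non-negative $Q$-curvature (Lemma \ref{non}).

Theorem \ref{thm-1} follows from two results, one analytic and one geometric. We call a finite set $S\subset M$ \emph{determining} if no non-zero element of $\ker P$ vanishes on $S$. By \eqref{K} there is such a set in $M\setminus\Omega$. Let $d_S$ be the distance from $S$. We call $H\in C^\infty(M\setminus S)$ \emph{admissible} if for some $C>0$
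$$PH=0,\qquad H\leq C-C^{-1}d_S^{-2},\qquad |\nabla H|\leq Cd_S^{-5}\qquad\text{in }M\setminus S.$$
These functions play the role of the polynomial part of a solution of \eqref{eq-2}. A \emph{thin saddle} of $H$ is a non-degenerate critical point at which the Hessian has exactly one positive eigenvalue and $\D_gH<0$.

\begin{thm}\label{thm-2}
Let $S\subset M\setminus\Omega$ be determining. Suppose that some admissible function has a thin saddle in $\Omega$ and attains its maximum only in $\Omega$. Then \eqref{eq-1} has a solution for every positive $Q\in C^\infty(M)$ and every $\kappa>0$.
\end{thm}

\begin{thm}\label{thm-3}
Let $\Omega$ satisfy \eqref{K}. Then either the hypothesis of Theorem \ref{thm-2} holds for some $S$, or $(\Omega,g)$ is conformally diffeomorphic to $\R^4$.
\end{thm}

To prove Theorem \ref{thm-2} we look for solutions with $nu\approx tH$ and $t$ large. A row of $N$ spherical bubbles sits at the saddle. A further amount of curvature, which we vary in $(0,\Lambda_1)$, sits near the maximum set of $H$. This set may be arbitrarily degenerate, so we use degree theory, and we obtain a connected family of solutions. Since $\D H<0$ at the saddle, each bubble carries slightly less than $\Lambda_1$. This deficit wins when the additional curvature tends to zero. Hence the family crosses the resonant value $N\Lambda_1$.

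Blow-up along a polyharmonic profile was identified in \cite{ARS}. Curvature concentrating on its maximum set was constructed in \cite{HIM}, a radial bubble was added in \cite{HM2} for $n\geq6$, and colliding bubbles were analyzed in \cite{Hyd2}. For the gluing of isolated bubbles see \cite{BDOP,CMM}. The use of the sign of a mass deficit goes back to \cite{CL}. As in \cite{Hyd}, our fixed point operator contains a correction term computed from the unknown.

For $n\geq6$, Theorem \ref{thm-3} follows by transplanting a quartic polynomial to $M$. The hard case is a once-punctured $4$-manifold, where we can only use the $P$-harmonic analogues $x_i$ and $q_{ij}$ of the linear and quadratic monomials. If there is no thin saddle, we show that the $x_i$ are global coordinates and that $q_{ij}=x_ix_j$. This step was suggested by Kuiper's characterization of the Veronese surface \cite{Kui}. The equations $Px_i=P(x_ix_j)=0$ then give, in the conformal gauge $\det (g_{ij})=1$,
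$$4\de_j(\D_gx_j)+|\Gamma|^2\leq0,$$
where $\Gamma$ denotes the Christoffel symbols. The flux at infinity vanishes, so $\Gamma=0$. This is in the spirit of Bartnik's use of harmonic coordinates in the positive mass theorem \cite{Bar}.

We only treat even $n$, where $P$ is a differential operator determined by $g$.

\section{Proof of Theorem \ref{thm-2}}

Integrals over $M$ are taken with respect to $dv_g$, and $d$ is the distance. Set $\gamma_n:=\Lambda_1/2$. Let $G$ be the symmetric Green function with
$$P_xG(x,y)=\gamma_n(\delta_y-\Pi(x,y)),\qquad G(\cdot,y)\perp\ker P,$$
where $\Pi$ is the kernel of the orthogonal projection onto $\ker P$. By Lemma \ref{green}, the function $\cR:=G+\log d$ is $C^2$ near the diagonal.

As $S$ is determining, there are $\vp_s\in\ker P$ with $\vp=\sum_{s\in S}\vp(s)\vp_s$ for all $\vp\in\ker P$. We set
\begin{equation}\label{GS}
G_S(x,y):=G(x,y)-\sum_{s\in S}\vp_s(y)G(x,s).
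\end{equation}
Then $P_xG_S(x,y)=\gamma_n\delta_y$ in $M\setminus S$. We also write $G$ and $G_S$ for the corresponding integral operators.

Let $H$ be the given admissible function and $o\in\Omega$ its thin saddle. We normalize $\max H=0$, so that $H(o)<0$. Put
$$h:=\log\frac{nQ}{\gamma_n}-\frac n{\gamma_n}G_SQ_g.$$
Suppose that for some constants $t,c$ a bounded function $\rho$ satisfies
\begin{equation}\label{eq-rho}
\rho=e^\Phi,\qquad \Phi:=tH+h+c+G_S\rho.
\end{equation}
Then $u:=\frac1n(\Phi-\log\frac{nQ}{\gamma_n})$ satisfies $Pu+Q_g=\frac{\gamma_n}n\rho=Qe^{nu}$ in $M\setminus S$, and it is smooth there by elliptic regularity. So we have to solve \eqref{eq-rho} with
$$\int_\Omega\rho=m:=\frac{2n\kappa}{\Lambda_1}.$$
We fix an integer $N\geq0$ and $\beta_1\in(0,2n)$ such that
\begin{equation}\label{N}
2nN\leq m<2nN+\beta_1.
\end{equation}

The first lemma controls the part of $\rho$ which does not belong to the bubbles. It uses a symmetrization familiar from chemotaxis, see for instance \cite{SS}. For a vector field $Z$, we denote by $Z_x$ and $Z_y$ its action on the two variables of a kernel.

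\begin{lem}\label{apriori}
Let $\tau\geq2$. Let $Y:M\to[1,\infty]$ be continuous, of class $C^1$ where it is finite, with
$$|\nabla Y|\leq\tau Y^3,\qquad \int_Me^{-Y}\geq\tau^{-1}.$$
Let $0\leq\beta\leq\beta_1$, and let $w\in C^0(M)$ satisfy $w=\beta G\mu$, where $\mu:=e^{w-Y}/\int_Me^{w-Y}$. Then $\|w\|_\infty\leq C\log\tau$, with $C=C(M,g,\beta_1)$.
\end{lem}

\begin{proof}
Let $J:=1+\|w\|_\infty+\log\tau$. Since $G\geq-C$, we have $w\geq-C$ and hence $\mu\leq Ce^{J-Y}$. Separating the sets $\{Y\leq2J\}$ and $\{Y>2J\}$ we get
\begin{equation}\label{Y3}
\int_M|\nabla Y|\mu\leq\tau\int_MY^3\mu\leq C\tau J^3.
\end{equation}

Fix $0<\nu<\min\{1,n-\beta_1/2\}$. In normal coordinates $z$ at an arbitrary point $x_0$ consider $Z=\psi(z)z$. Here $\psi(z)=\eta(|z|)|z|^{-\nu}$, and $\eta$ is a fixed non-increasing cut-off function with small support, equal to $1$ near $0$. Then $\dv Z\geq(n-\nu)\psi-C$. As $\psi$ is radially non-increasing,
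\begin{align*}
2(Z(z)-Z(z'))\cdot(z-z')&=(\psi(z)+\psi(z'))|z-z'|^2\\
&\quad+(\psi(z)-\psi(z'))(|z|^2-|z'|^2)\\
&\leq(\psi(z)+\psi(z'))|z-z'|^2.
\end{align*}
We can write $d(z,z')^2=\tilde g_{ij}(z,z')(z-z')_i(z-z')_j$ with $\tilde g$ smooth and $\tilde g_{ij}(0,0)=\delta_{ij}$. Therefore $E:=\log d(z,z')-\log|z-z'|$ satisfies
$$|(\de_z+\de_{z'})E|\leq C,\qquad |\de_zE|\leq C\frac{|z|+|z'|}{|z-z'|}.$$
Since $|Z(z)-Z(z')|\leq C|z-z'|(|z|+|z'|)^{-\nu}$, the function $(Z_x+Z_y)E$ is bounded. It follows that
$$(Z_x+Z_y)G\geq-\tfrac12(\psi(x)+\psi(y))-C\quad\text{on }M\times M.$$
The function $\mu$ is Lipschitz and $Z\in W^{1,1}\cap L^\infty$. Hence, by \eqref{Y3},
\begin{align*}
0=\int_M\dv(\mu Z)&=\int_M(\dv Z-ZY)\mu+\frac\beta2\iint(Z_x+Z_y)G\;\mu(x)\mu(y)\\
&\geq\Big(n-\nu-\frac{\beta_1}2\Big)\int_M\psi\mu-C\tau J^3.
\end{align*}
By Jensen's inequality,
$$w(x_0)\leq C+\frac\beta\nu\log\int_Md(x_0,\cdot)^{-\nu}\mu\leq C+C\log(\tau J^3).$$
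Thus $J\leq C\log\tau+C\log J$, which gives the claim.
\end{proof}

Next we describe the limit problem for the bubbles. Let $X$ be the Banach space of all $\sigma\in C^0(\R^n)$ with
$$\|\sigma\|_X:=\sup_{z\in\R^n}(1+|z|)^{2n-1}|\sigma(z)|<\infty.$$
Since $n\geq4$, its elements have finite second moments. We set
$$L\sigma(z):=-\int_{\R^n}\log|z-z'|\,\sigma(z')dz',\quad b(\sigma):=\int_{\R^n}z\sigma\,dz,\quad \theta(z):=\frac z{1+|z|^2}.$$
The spherical bubble is $\sigma_*:=c_*(1+|z|^2)^{-n}$, with $c_*$ chosen so that $\int\sigma_*dz=2n$. It satisfies $\sigma_*=c_*e^{L\sigma_*}$, so it is a fixed point of
$$T(\sigma):=c_*\exp\big(L\sigma+b(\sigma)\cdot\theta\big).$$
The term $b(\sigma)\cdot\theta$ serves to break the translation invariance. For $\sigma\in X$ we have
$$\Big|L\sigma+\Big(\int\sigma dz\Big)\log(1+|z|)\Big|+|\nabla L\sigma|\leq C\|\sigma\|_X.$$
Hence, on a small ball around $\sigma_*$,
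\begin{equation}\label{T-decay}
T(\sigma)\leq C(1+|z|)^{-2n+\frac12},
\end{equation}
and $T$ is a compact $C^1$ map of this ball into $X$.

From now on we use normal coordinates at $o$, and we write $A:=D^2H(o)$. For $\sigma=(\sigma_j)\in X^N$ and distinct points $a=(a_j)\in(\R^n)^N$ we set $m_j:=\int\sigma_jdz$ and
$$F_j(v):=Av-\sum_{i\neq j}m_i\frac{v-a_i}{|v-a_i|^2},\qquad T_\infty(\sigma,a):=\big(T(\sigma_j),\,a_j-F_j(a_j)\big)_{j=1}^N.$$
If $N=0$, everything that refers to the bubbles is to be omitted.

\begin{lem}\label{limit}
There are distinct points $a_1^*,\dots,a_N^*$ such that, for all small $r>0$, the map $T_\infty$ has no fixed point on the boundary of
$$\cB:=\{(\sigma,a):\|\sigma_j-\sigma_*\|_X<r,\ |a_j-a_j^*|<r\text{ for all }j\},$$
and $\deg(I-T_\infty,\cB,0)=\pm1$.
\end{lem}

\begin{proof}
When all $m_i$ equal $2n$, the vector $(F_j(a_j))_j$ is the gradient of
$$\mathcal E(a):=\frac12\sum_ja_j\cdot Aa_j-2n\sum_{i<j}\log|a_i-a_j|.$$
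Restrict $\mathcal E$ to ordered configurations on the eigenline of the positive eigenvalue of $A$. There it is proper, bounded from below, and has positive definite Hessian. Its minimum point $a^*$ is a critical point of $\mathcal E$. The Hessian at $a^*$ does not mix variations along the line with variations $(v_j)$ orthogonal to it. On the latter it equals
$$\sum_jv_j\cdot Av_j-2n\sum_{i<j}\frac{|v_i-v_j|^2}{|a_i^*-a_j^*|^2},$$
which is negative definite. So $a^*$ is non-degenerate.

The derivative of $I-T_\infty$ at $(\sigma_*,\dots,\sigma_*,a^*)$ is block triangular. It is therefore invertible, and the lemma follows, once we know that $I-DT(\sigma_*)$ is injective. Let $f=DT(\sigma_*)f$, that is,
$$\mathcal Lf:=\frac f{\sigma_*}-Lf=b(f)\cdot\theta.$$
The operator $\mathcal L$ is symmetric. Differentiating $\log\sigma-L\sigma$ along the translates of $\sigma_*$ and along $\lambda^n\sigma_*(\lambda z)$, we find
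$$\mathcal L(\de_k\sigma_*)=0,\qquad\mathcal L(n\sigma_*+z\cdot\nabla\sigma_*)=-n.$$
Testing the equation with $\de_k\sigma_*=-2n\theta_k\sigma_*$ gives $b(f)=0$. Testing it with $n\sigma_*+z\cdot\nabla\sigma_*$ then gives $\int fdz=0$. Thus $\phi:=Lf$ tends to $0$ at infinity and $\phi=L(\sigma_*\phi)$.

By stereographic projection $\phi$ becomes a continuous function on $S^n$ with mean zero and
$$\phi(\omega)=\text{const}-\frac{2n}{|S^n|}\int_{S^n}\log|\omega-\omega'|\,\phi(\omega')d\omega'.$$
Hence $P_{S^n}\phi=n!\,\phi$. On spherical harmonics of degree $l$ the operator $P_{S^n}$ has the eigenvalue $l(l+1)\cdots(l+n-1)$, so $\phi$ has degree $1$. As it vanishes at the pole, $\phi=e\cdot\theta$ for some $e\in\R^n$. Finally $b(\sigma_*\phi)=0$ forces $e=0$.
\end{proof}

We fix a small $r$, subject also to two conditions in Lemmas \ref{continuum} and \ref{mass} which do not involve $t$. In particular $|a_i^*-a_j^*|>10r$ for $i\neq j$, and $|m_j-2n|\leq\frac12$ on $\bar\cB$. Let $t$ be large, $\ve:=t^{-1/2}$ and $\beta\in(0,\beta_1]$. Our unknown is $(\sigma,a,\ell,\alpha,w)$ in the closure of
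$$\cD:=\cB\times(-1,1)^N\times(-C_0,C_0)^S\times\{w\in C^0(M):\|w\|_\infty<\sqrt t\},$$
where $C_0:=1+2n\max_s\|\vp_s\|_\infty$. Below, constants $C$ and quantities $o(1)$ (as $t\to\infty$) are uniform with respect to $\beta\in(0,\beta_1]$ and to the unknown.

The centre $\xi_j$ and the size $\delta_j$ of the $j$-th bubble are given by
\begin{equation}\label{delta}
\xi_j:=\ve a_j,\qquad (m_j-n)\log\delta_j=\log\beta+tH(o)+\ell_jt^{3/4}.
\end{equation}
In particular $\delta_j\leq e^{-t/C}$. On the ball $B_j:=\{|x-\xi_j|<r\ve\}$ we use the variable $z=(x-\xi_j)/\delta_j$. We define $\rho_j$ by
$$\rho_j\,dv_g=\sigma_j(z)\,dz\quad\text{in }B_j,\qquad \rho_j=0\quad\text{elsewhere.}$$

Fix a radial $\chi\in C_c^\infty(\{|v|<1\})$ with $\chi=1$ for $|v|\leq\frac12$ and $0\leq\chi<1$ for $|v|>\frac12$. We require that $1-\chi(v)=\exp(-(|v|-\frac12)^{-1})$ for $|v|$ slightly larger than $\frac12$. Let $\chi_j(x):=\chi(\frac{x-\xi_j}{r\ve})$ and $\chi_0:=1-\sum_{j\geq1}\chi_j$. We set
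$$K:=\chi_0\exp\Big(tH+h-\sum_{s\in S}\alpha_sG(\cdot,s)+\sum_{j\geq1}G_S\rho_j\Big),\qquad\rho_0:=Ke^{w+c},$$
where the constant $c$ is chosen so that $\int_M\rho_0=\beta$. Let $\rho:=\sum_{j\geq0}\rho_j$, and define $\Phi$ by the second formula in \eqref{eq-rho}. Finally, for $j\geq1$ and $x\in B_j$, let
\begin{gather*}
W_j(x):=\Phi(x)+\int_{B_j}\log d(x,y)\rho_j(y),\\
D_j:=W_j(\xi_j)-(m_j-n)\log\delta_j-\log c_*,\qquad\Phi_j:=\Phi-D_j+b(\sigma_j)\cdot\theta(z),
\end{gather*}
and for a vector field $Z$ on $B_j$ let
$$I_j(Z):=\int(\dv Z+ZW_j)\rho_j-\frac12\iint(Z_x+Z_y)\log d\;\rho_j(x)\rho_j(y)+\int(Z\chi_j)e^{\Phi_j}.$$

We now define the operator $T_{t,\beta}(\sigma,a,\ell,\alpha,w)=(\bar\sigma,\bar a,\bar\ell,\bar\alpha,\bar w)$ by
\begin{gather*}
\bar\sigma_j(z)\,dz=\chi_je^{\Phi_j}dv_g,\qquad \bar a_j=a_j-\frac\ve{m_j}\big(I_j(\de_k)\big)_{k=1}^n,\qquad\bar\ell_j=\ell_j+t^{-3/4}D_j,\\
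\bar\alpha_s=\int_M\vp_s\rho_0,\qquad\bar w=G\rho_0.
\end{gather*}
For fixed $t$ and $\beta_0>0$, it is continuous and compact on $[\beta_0,\beta_1]\times\bar\cD$. Indeed, the $\delta_j$ are then bounded from below, so the $\rho_j$ are bounded in $L^\infty$ and vary continuously in $L^2$. Consequently $\bar w$ and $\bar\sigma_j$ are bounded in $C^1$, and the supports of the $\bar\sigma_j$ are bounded.

\begin{lem}\label{estimates}
As $t\to\infty$ the following hold.
\begin{itemize}
\item[(i)] $K=t^{C_1}e^{-Y}$, where $Y$ is as in Lemma \ref{apriori} with $\tau=t^{C_2}$, for some constants $C_1,C_2$.
\item[(ii)] $\rho_0\leq e^{-t/C}$ on $M\setminus\Omega$ and on a fixed neighbourhood of $o$.
\item[(iii)] $\ve\nabla W_j(\ve v)=F_j(v)+o(1)$ in $C^1(\{|v-a_j|<r\})$.
\item[(iv)] $\bar\ell=o(1)$ and $(\bar\sigma,\bar a)=T_\infty(\sigma,a)+o(1)$.
\end{itemize}
\end{lem}

\begin{proof}
For $j\geq1$ we have $\int|\rho_j|\leq C$. Moreover $|\rho_j|\leq C\delta_j^{n-1}\ve^{1-2n}\leq C$ where $|x-\xi_j|\geq r\ve/4$. So on $\{K>0\}$ the function $\log(K/\chi_0)-tH$ is $O(\log t+|\log d_S|)$, and its gradient is $O(\ve^{-1}+d_S^{-1})$. We also have $tH\leq H\leq C-C^{-1}d_S^{-2}$. For $C_1$ large this gives
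\begin{gather*}
Y\geq1+|\log\chi_0|+C^{-1}d_S^{-2},\\
|\nabla Y|\leq C\ve^{-1}(1+|\log\chi_0|)^2+Ctd_S^{-5}\leq CtY^3.
\end{gather*}
On a ball of radius $\ve$ around a maximum point of $H$ we have $K\geq t^{-C}$. This proves (i).

By (i), $c=\log\beta+O(\sqrt t)$, and therefore $\rho_0\leq\exp((t-1)H+C\sqrt t)$. On the sets in (ii) we have $H\leq-1/C$, so (ii) follows.

On $B_j$ we have
$$W_j=tH+c+\sum_{i\geq1,\,i\neq j}G_S\rho_i+\Big[h+G_S\rho_0+\int(G_S+\log d)(\cdot,y)\rho_j(y)\Big].$$
The bracket is bounded in $C^2$, by (ii) and because $\cR\in C^2$. Each $\rho_i$ has mass $m_i+o(1)$ and is concentrated at $\xi_i$ on the scale $\delta_i=o(\ve)$. This proves (iii). It also shows that $W_j(\xi_j)=tH(o)+\log\beta+O(\sqrt t)$. By \eqref{delta}, $D_j=-\ell_jt^{3/4}+O(\sqrt t)$, that is, $\bar\ell_j=O(t^{-1/4})$.

On $B_j\times B_j$ we have $\log d(x,y)=\log|x-y|+o(1)$. Using the decay of $\sigma_j$ we obtain, uniformly for $x\in B_j$,
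$$-\int_{B_j}\log d(x,y)\rho_j(y)=L\sigma_j(z)-m_j\log\delta_j+o(1).$$
Hence
\begin{equation}\label{ePhi}
e^{\Phi_j}dv_g=e^{W_j(x)-W_j(\xi_j)+o(1)}\,T(\sigma_j)(z)\,dz\quad\text{in }B_j.
\end{equation}
By (iii), the ratio $\bar\sigma_j/T(\sigma_j)$ is bounded and tends to $1$ locally uniformly in $z$. With \eqref{T-decay} this gives $\|\bar\sigma_j-T(\sigma_j)\|_X=o(1)$. From \eqref{ePhi} we also get, for bounded $Z$,
\begin{equation}\label{bdry}
\Big|\int(Z\chi_j)e^{\Phi_j}\Big|\leq C\ve^{-1}(\delta_j/\ve)^{n-1}\leq C\delta_j^2.
\end{equation}
For $Z=\de_k$, both $\dv Z$ and $(Z_x+Z_y)\log d$ are bounded. So (iii) yields $\ve(I_j(\de_k))_k=m_jF_j(a_j)+o(1)$, and (iv) is proved.
\end{proof}

\begin{lem}\label{continuum}
Let $t$ be large. For every $\beta_0\in(0,\beta_1)$ there is a connected set of pairs $(\beta,\mathbf x)\in[\beta_0,\beta_1]\times\cD$ with $T_{t,\beta}(\mathbf x)=\mathbf x$ which meets both $\{\beta=\beta_0\}$ and $\{\beta=\beta_1\}$. At every fixed point, $\rho$ solves \eqref{eq-rho}, $b(\sigma_j)=0$, and $I_j(Z)=0$ for all smooth $Z$.
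\end{lem}

\begin{proof}
For $\lambda\in[0,1]$ consider the system
$$(\sigma,a)=\lambda(\bar\sigma,\bar a)+(1-\lambda)T_\infty(\sigma,a),\qquad(\ell,\alpha,w)=\lambda(\bar\ell,\bar\alpha,\bar w).$$
We claim that it has no solution on $\de\cD$. Since $T_\infty$ is compact, $I-T_\infty$ is bounded away from zero on $\de\cB$. So Lemma \ref{estimates} (iv) excludes $(\sigma,a)\in\de\cB$, and also $|\ell_j|=1$. Clearly $|\bar\alpha_s|<C_0$. Finally, Lemma \ref{apriori} with $\mu=\rho_0/\beta$ and mass $\lambda\beta$ gives $\|w\|_\infty\leq C\log t<\sqrt t$. This proves the claim. Hence $\deg(I-T_{t,\beta},\cD,0)=\pm1$ for all $\beta\in(0,\beta_1]$, and Lemma \ref{leray} provides the connected set.

At a fixed point we have $D_j=0$, $I_j(\de_k)=0$ and $\rho_j=\chi_je^{\Phi_j}$. The identity $\int\dv(\rho_jZ)=0$ reads
$$I_j(Z)+\int Z\big(b(\sigma_j)\cdot\theta(z)\big)\rho_j=0.$$
For $Z=\de_k$ it shows that $b(\sigma_j)$ lies in the kernel of the matrix $(\int\de_k\theta_l\,\sigma_jdz)_{kl}$. For $\sigma_j=\sigma_*$ this matrix is $(2n\int\theta_k\theta_l\sigma_*dz)_{kl}$, so it is invertible when $r$ is small. Thus $b(\sigma_j)=0$, $I_j\equiv0$ and $\rho_j=\chi_je^\Phi$. The equations for $\alpha$ and $w$ give $\rho_0=\chi_0e^\Phi$. Summing over $j\geq0$ we obtain \eqref{eq-rho}.
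\end{proof}

The next lemma is what allows us to reach the resonant values.

\begin{lem}\label{mass}
If $r$ is small and $t$ is large, then every fixed point satisfies
$$\delta_j^2\leq2n-m_j\leq Ct\delta_j^2,\qquad j=1,\dots,N.$$
\end{lem}

\begin{proof}
In this proof the constants in $O(r)$ do not depend on $r$. Let $\zeta$ be normal coordinates centred at $\xi_j$, chosen so that $\de\zeta/\de x=I+o(1)$ on $B_j$. By Lemma \ref{estimates} (iii), on $B_j$ we have
\begin{gather*}
D_\zeta^2W_j=t\big(A_j+O(r)+o(1)\big),\\
A_j:=A-2n\sum_{i\neq j}(D^2\log|\cdot|)(a_j^*-a_i^*).
\end{gather*}
Since the saddle is thin,
$$\tr A_j=\D H(o)-2n(n-2)\sum_{i\neq j}|a_j^*-a_i^*|^{-2}<0.$$
Let $c_1:=\int z_1^2\sigma_*dz$. Using $b(\sigma_j)=0$ we find
$$\int\rho_j=m_j,\qquad\int\zeta\rho_j=o(\delta_j),\qquad\int\zeta\otimes\zeta\,\rho_j=\delta_j^2\big(c_1I+O(r)+o(1)\big).$$

By the first variation formula, $(Z_x+Z_y)\log d$ is the average of $\langle\nabla_{\dot\gamma}Z,\dot\gamma\rangle$ along the unit speed minimizing geodesic $\gamma$ from $x$ to $y$. For $Z=\de/\de\zeta_k$ we have $\nabla Z=O(|\zeta|)$. So $I_j(Z)=0$ and \eqref{bdry} give $\int(\de W_j/\de\zeta_k)\rho_j=O(\delta_j)$, and therefore $|\nabla W_j(\xi_j)|\leq Ct\delta_j$.

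For $Z=\zeta\cdot\de_\zeta$ we have $\nabla Z=I+O(|\zeta|^2)$. Expanding $\nabla W_j$ around $\xi_j$, we see that $I_j(Z)=0$ becomes
$$nm_j-\frac{m_j^2}2=-\int(ZW_j)\rho_j+O(\delta_j^2)=t\delta_j^2\big(-c_1\tr A_j+O(r)+o(1)\big).$$
The last factor lies between two positive constants when $r$ is small and $t$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-2}]
The quantity
$$\int_\Omega\rho=\sum_{j=1}^Nm_j+\int_\Omega\rho_0$$
is continuous on the set of fixed points. For $\beta=\beta_1$ it equals $2nN+\beta_1+o(1)$, by Lemmas \ref{estimates} (ii) and \ref{mass}. By \eqref{N} we can fix $t$ so large that it exceeds $m$ there.

If $N=0$, it is smaller than $m$ when $\beta<m$. Let $N\geq1$. Since $m_j-n\geq3$, \eqref{delta} gives $\delta_j^2\geq(\beta e^{-Ct})^{2/3}$. For $\beta=\beta_0$ small enough this is larger than $\beta_0$, and then
$$\int_\Omega\rho\leq2nN-\delta_1^2+\beta_0<2nN\leq m.$$
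In both cases the value $m$ is attained on the connected set of Lemma \ref{continuum}.
\end{proof}

\section{Proof of Theorem \ref{thm-3}}

Let $S\subset M\setminus\Omega$ be determining. Let $\cH$ be the span of the constants and of the functions $\de_\zeta^\gamma G_S(\cdot,\zeta)|_{\zeta=s}$, for $s\in S$ and $|\gamma|\leq4$. Every $H\in\cH$ satisfies $PH=0$ and $|\nabla H|\leq Cd_S^{-5}$ in $M\setminus S$.

Near a point $s\in S$ we use normal coordinates $z$ and the inverted coordinates $y=z/|z|^2$. We write $E=O_*(|y|^a)$ if $|D_y^kE|\leq C_k|y|^{a-k}$ for large $|y|$ and all $k\geq0$. Equivalently, $|D_z^kE|\leq C_k|z|^{-a-k}$ for small $|z|$ and all $k\geq0$.

\begin{lem}\label{poly}
For $s\in S$ and $1\leq|\alpha|\leq\min\{4,n-1\}$ there is $\Psi^s_\alpha\in\cH$ such that
$$\Psi^s_\alpha=y^\alpha+O_*\big(|y|^{\max\{|\alpha|-2,\,1/4\}}\big)\quad\text{near }s.$$
Near any other $s'\in S$, it is the sum of a smooth function and a multiple of $G(\cdot,s')$.
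\end{lem}

\begin{proof}
In normal coordinates the smooth function $d^2$ has the expansion
\begin{equation}\label{dist}
d(z,\zeta)^2=|z-\zeta|^2-\tfrac13R_{ikjl}\,\zeta_iz_k\zeta_jz_l+O\big((|z|+|\zeta|)^5\big).
\end{equation}
Moreover
$$\log|z-\zeta|=\log|z|+\tfrac12\log(1-2y\cdot\zeta+|y|^2|\zeta|^2).$$
Let $\mathcal A$ be a homogeneous polynomial of degree $k=|\alpha|$. Then $\mathcal A^\sharp(y):=-\mathcal A(\de_\zeta)\log|z-\zeta|\big|_{\zeta=0}$ is a homogeneous polynomial of degree $k$. By \eqref{GS}, \eqref{dist} and Lemma \ref{green}, the function $\mathcal A(\de_\zeta)G_S(\cdot,\zeta)|_{\zeta=s}$ equals $\mathcal A^\sharp(y)$ up to the stated error.

If $\mathcal A^\sharp=0$, then $\mathcal A(\de)\log|z|=0$ as a distribution, because $k<n$. Applying $\D^{n/2}$ gives $\mathcal A=0$. So the map $\mathcal A\mapsto\mathcal A^\sharp$ is injective, hence onto.
\end{proof}

We write $\Psi^s_i$ and $\Psi^s_{ij}$ for the functions corresponding to $y_i$ and $y_iy_j$. One point $p\in S$ will be distinguished. From now on $z$ and $y$ are the coordinates at $p$, and we drop the superscript $p$. We also set
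$$U:=-\sum_{s\in S\setminus\{p\}}\sum_{i=1}^n\Psi_{ii}^s.$$

If $\de\Omega$ is finite, then $M\setminus\de\Omega$ is connected, and so $\Omega=M\setminus\de\Omega$. In that case we always take $S=M\setminus\Omega$, and any admissible function with a thin saddle satisfies the hypothesis of Theorem \ref{thm-2}.

\begin{lem}\label{easy}
The hypothesis of Theorem \ref{thm-2} holds for some $S$ if $\de\Omega$ is infinite or if $n\geq6$.
\end{lem}

\begin{proof}
We use the variable $v=y/\lambda$, with $\lambda$ large, and write $v=(v',v_n)$. In the coordinates $v$, a conformal multiple of $g$ converges to the Euclidean metric locally in $\R^n\setminus\{0\}$ as $\lambda\to\infty$. The notion of thin saddle is conformally invariant and stable under $C^2$ perturbations.

\medskip
\noindent\textbf{Case 1} $\de\Omega$ is infinite.

The points of $\de\Omega$ that lie on the boundary of a small geodesic ball contained in $\Omega$ are dense in $\de\Omega$. So we can choose a determining set $S'\subset M\setminus\Omega$ and such a point $p\notin S'$. We take $S=S'\cup\{p\}$ and $\vp_p=0$. After a rotation, $\Omega$ contains a half-space $\{y_1>C\}$. Near $p$ we have $G_S(\cdot,p)+U=\log|y|+c_0+O_*(|y|^{-1})$ for some constant $c_0$. The function
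$$H_\lambda:=G_S(\cdot,p)+U-c_0-\log\lambda+\lambda^{-1}\Psi_1-\lambda^{-2}\Big(\sum_{i<n}\Psi_{ii}+\tfrac14\Psi_{nn}\Big)$$
is admissible. As $\lambda\to\infty$ it converges in $C^2_{loc}(\R^n\setminus\{0\})$ to
$$F(v)=\log|v|+v_1-|v'|^2-\tfrac14v_n^2.$$
The point $e_1$ is a thin saddle of $F$, with Hessian $\operatorname{diag}(-3,-1,\dots,-1,\frac12)$. The maximum points of $F$ have $v_1\geq0$ by reflection, and $v_1\neq0$ since $\de_1F=1$ on $\{v_1=0\}$.

In a fixed neighbourhood of $p$ we have $H_\lambda\leq F(v)+C(1+|v|^{1/4})$, and outside it $H_\lambda\leq C-\log\lambda$. So the maximum points of $H_\lambda$ approach those of $F$. For large $\lambda$ they lie in $\Omega$, and so does a thin saddle of $H_\lambda$.

\medskip
\noindent\textbf{Case 2} $\de\Omega$ is finite and $n\geq6$.

The polynomial
$$F(v)=\sum_\alpha F_\alpha v^\alpha:=v_n^2-|v'-e_1|^2-|v-e_1|^4$$
has a thin saddle at $e_1$. With $\Psi_0:=1$, the functions $\lambda^{-1}U+\sum_\alpha F_\alpha\lambda^{-|\alpha|}\Psi_\alpha$ are admissible and converge to $F$ in $C^2_{loc}(\R^n\setminus\{0\})$.
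\end{proof}

It remains to show that $\Omega$ is conformal to $\R^4$ under the following assumption:
\begin{equation}\label{nosaddle}
n=4,\quad\Omega=M\setminus S,\quad\text{and no admissible function has a thin saddle.}
\end{equation}
Fix $p\in S$. After a conformal change of $g$ we may assume that $\Ric(p)=0$. Let $x_i:=\Psi_i$ and $q_{ij}:=\Psi_{ij}$ be any functions as in Lemma \ref{poly}. For a unit vector $e\in\R^4$ set
$$f_{ij}:=q_{ij}-x_ix_j,\qquad f^e:=\tr f-f(e,e).$$
The linear map $f\mapsto(\tr f)I-f$ is injective on symmetric matrices. So $f$ is determined by the numbers $f^e$, for $e$ in any non-empty open subset of $S^3$. Where $x=(x_1,\dots,x_4)$ is a local coordinate system, $D$ and $\de_e$ denote derivatives in these coordinates.

\begin{lem}\label{convex}
Assume \eqref{nosaddle}. Let $o\in\Omega$ be a point at which $dx$ is invertible. Suppose that $|D^2f(o)|+|D^2U(o)|$ is small, in terms of an upper bound for the ratios of the eigenvalues of $g(o)$ in the coordinates $x$. Then
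$$\de_e^2(f^e-kU)(o)\geq0\qquad\text{for all }e\in S^3\text{ and }k=1,2.$$
\end{lem}

\begin{proof}
Otherwise let $a:=(1+\delta)I-e\otimes e$, with $\delta>0$ small. The function
$$H:=kU-\sum_{i,j}a_{ij}q_{ij}+b\cdot x$$
is admissible, and we choose $b\in\R^4$ so that $dH(o)=0$. The matrix $D^2H(o)$ is close to $-2(I-e\otimes e)$. So it is negative definite on $e^\perp$, and its trace with respect to $g$ is negative. On the other hand
$$\de_e^2H(o)=-\de_e^2(f^e-kU)(o)+O(\delta)>0.$$
Thus $o$ is a thin saddle, contrary to \eqref{nosaddle}.
\end{proof}

\begin{lem}\label{infinity}
Assume \eqref{nosaddle}. Then $S=\{p\}$. Moreover $x_i$ and $q_{ij}$ can be chosen so that $f=0$ near $p$, and so that, in the coordinates $x$ near $p$, the metric $g$ is conformal to $\delta_{ij}+O_*(|x|^{-5/2})$.
\end{lem}

\begin{proof}
By Lemma \ref{poly}, $x$ maps a punctured neighbourhood of $p$ diffeomorphically onto the exterior of a ball, and $|D^2f|+|D^2U|\to0$ at infinity. So Lemma \ref{convex} applies outside a large closed ball. Call a line \emph{far} if it misses this ball.

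Along a far line of direction $e$, the components of $x$ orthogonal to $e$ are fixed, and hence those of $y$ are $O(|x|^{1/4})$. Therefore $f^e-kU=O(|x|^{1/2})$ along the line. A convex function on $\R$ with sublinear growth is constant. Taking $k=1,2$, we see that
\begin{equation}\label{lines}
f^e\text{ and }U\text{ are constant on far lines of direction }e.
\end{equation}
Near $p$, $U$ is a multiple of $G(\cdot,p)$ plus a smooth function. The ends of each far line tend to $p$, so $U$ is constant near $p$. By Lemma \ref{ucp} it is constant on $\Omega$. Since $U\to-\infty$ at the points of $S\setminus\{p\}$, we get $S=\{p\}$. Hence $U=0$, $\ker P=\R$ and $\vp_p=1$.

We now make an explicit choice of $x_i$ and $q_{ij}$. Let $G_i$ and $G_{ij}$ be the first and second $\zeta$-derivatives of $G(\cdot,\zeta)$ at $p$, and set
$$x_i:=G_i-\de_{\zeta_i}\cR(p,p),\qquad q_{ij}:=\tfrac12G_{ij}-\tfrac14\delta_{ij}\sum_kG_{kk}.$$
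Write $\omega=z/|z|$ and $B_{ij}(\omega)=\frac16R_{ikjl}\omega_k\omega_l$, so that $B\omega=0$ and $\tr B=0$. By the Gauss lemma, $\de_\zeta d^2(z,0)=-2z$. Together with \eqref{dist} and Lemma \ref{green} this gives, for a constant matrix $\mathsf c$,
\begin{align*}
x&=y+\mathsf cz+O_*(|y|^{-3/2}),\\
q&=y\otimes y+B(\omega)+\text{const}+O_*(|y|^{-1/2}).
\end{align*}
Consequently
$$f=E(\omega)+\text{const}+O_*(|y|^{-1/2}),\qquad E(\omega):=B(\omega)-\omega\otimes\mathsf c\omega-\mathsf c\omega\otimes\omega.$$
In particular $Df\to0$ at infinity. By \eqref{lines}, $Df^e$ is constant on far lines of direction $e$, so it vanishes on them. Each point outside the ball lies on far lines with an open set of directions. Thus $f$ is constant near $p$. Adding constants to the $q_{ij}$, we may assume that $f=0$ there.

It follows that $E$ does not depend on $\omega$. Now
$$E(\omega,\omega)=-2\,\omega\cdot\mathsf c\omega=\tr E\qquad\text{for all }\omega\in S^3.$$
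So $E=(\tr E)I$, which forces $E=0$ and $\omega\cdot\mathsf c\omega=0$. Then $0=E\omega=-\mathsf c\omega$. Hence $\mathsf c=0$ and $B=0$, that is, the curvature tensor vanishes at $p$. Therefore $|z|^{-4}g=\delta_{ij}+O_*(|y|^{-3})$ in the coordinates $y$, and $x=y+O_*(|y|^{-3/2})$. This gives the last claim.
\end{proof}

\begin{lem}\label{global}
With the choice of Lemma \ref{infinity}, $x:\Omega\to\R^4$ is a diffeomorphism and $q_{ij}=x_ix_j$ on $\Omega$.
\end{lem}

\begin{proof}
Consider the radii $r\geq0$ for which the inverse of $x$ near $p$ extends to a smooth map
$$\iota:\{|\xi|>r\}\to\Omega\qquad\text{with}\quad x\circ\iota=\mathrm{id},\quad f\circ\iota=0.$$
Such an extension is unique and is a local diffeomorphism. So there is a smallest such radius $r$.

We claim that $dx$ is invertible at every point $o\in\Omega$ in the closure of the image of $\iota$. This image is open, so $f$ vanishes to infinite order at $o$. If the claim fails, some non-constant affine function $v$ of $x$ satisfies $v(o)=0$ and $dv(o)=0$. By Lemma \ref{ucp}, in normal coordinates at $o$ the function $v$ has a first non-zero homogeneous Taylor polynomial $v_k$, with $k\geq2$.

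The function $v^2$ is the sum of an element of $\cH$ and a linear combination of the $f_{ij}$. Hence $P(v^2)$ vanishes to infinite order at $o$, and so $\D^2(v_k^2)=0$ in $\R^4$. The average of $v_k^2$ over rotations is a positive multiple of $|z|^{2k}$, which is not biharmonic for $k\geq2$. This contradiction proves the claim.

The set $\iota(\{r<|\xi|<r+1\})$ is relatively compact in $\Omega$, because $|x|\to\infty$ at $p$. By the claim, $d\iota$ is bounded on $\{r<|\xi|<r+1\}$. So $\iota$ extends continuously to $\{|\xi|\geq r\}$. By the inverse function theorem it extends further, as a smooth right inverse of $x$, to a neighbourhood of this set.

Suppose that $r>0$. As $D^2(f\circ\iota)=0$ for $|\xi|\geq r$, Lemma \ref{convex} applies on $\iota(\{|\xi|>r'\})$ for some $0<r'<r$. On each line of direction $e$ contained in $\{|\xi|>r'\}$, the function $f^e\circ\iota$ is convex and compactly supported, hence zero. So $f\circ\iota=0$ on $\{|\xi|>r'\}$, against the choice of $r$.

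Thus $r=0$ and $\iota$ is defined on $\R^4$. Its image is open. It is also closed in $\Omega$, being the fixed point set of $\iota\circ x$. Since $\Omega$ is connected, $\iota=x^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-3}]
By Lemma \ref{easy} we may assume \eqref{nosaddle}. We identify $\Omega$ with $\R^4$ by Lemma \ref{global}, and we replace $g$ on $\Omega$ by the conformal metric with $\det(g_{ij})=1$. By Lemma \ref{infinity} and conformal covariance,
$$g_{ij}=\delta_{ij}+O_*(|x|^{-5/2}),\qquad Px_i=0,\qquad P(x_ix_j)=0.$$
From \eqref{paneitz} and Bochner's formula, every function $v$ satisfies
\begin{align*}
P(v^2)-2vPv&=2(\D v)^2+8\langle\nabla v,\nabla\D v\rangle+4|\nabla^2v|^2\\
&\quad+\left(8\Ric-\tfrac43\Scal g\right)(\nabla v,\nabla v).
\end{align*}
We polarize this identity, insert $x_i$ and $x_j$, and contract with $g_{ij}$. We have $(\nabla^2x_k)_{ij}=-\Gamma^k_{ij}$. Setting $V^k:=\D x_k=-g^{ij}\Gamma_{ij}^k$ and taking norms with $g$, we obtain
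\begin{equation}\label{bochner}
2|V|^2+8\de_kV^k+4|\Gamma|^2+\tfrac83\Scal=0.
\end{equation}

Since $\det(g_{ij})=1$ we have $\Gamma^k_{kj}=0$, and so $\Ric_{ij}=\de_k\Gamma^k_{ij}-\Gamma^k_{il}\Gamma^l_{jk}$. Using $\de_kg^{ij}=-\Gamma^i_{kl}g^{lj}-\Gamma^j_{kl}g^{il}$ and the Cauchy-Schwarz inequality, we get
$$\Scal=-\de_kV^k+g^{ij}\Gamma^k_{il}\Gamma^l_{jk}\geq-\de_kV^k-|\Gamma|^2.$$
Inserting this in \eqref{bochner} gives $4\de_kV^k+|\Gamma|^2\leq0$. As $V=O(|x|^{-7/2})$, the divergence theorem yields
$$\int_{\{|x|<R\}}|\Gamma|^2dx\leq CR^{-1/2}\xrightarrow{R\to\infty}0.$$
Hence $\Gamma\equiv0$ and $g_{ij}\equiv\delta_{ij}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-1} and Corollary \ref{cor}]
Theorem \ref{thm-1} follows from Theorems \ref{thm-2} and \ref{thm-3}. For $\kappa>0$, the corollary follows from it with $Q\equiv\kappa$, and from Theorem A in the exceptional case.

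Let $\kappa\leq0$. Fix a determining set $S\subset M\setminus\Omega$, and put
$$H_0:=-\sum_{s\in S}\sum_{i=1}^n\Psi_{ii}^s-\frac n{\gamma_n}G_SQ_g,\qquad\beta:=\frac{n|\kappa|}{\gamma_n}.$$
Let $\mu$ be any probability density on $M$. The function $e^{H_0-\beta G_S\mu}$ is bounded independently of $\mu$, because $G\geq-C$ and $H_0\leq C-C^{-1}d_S^{-2}$. Its integral over $\Omega$ is bounded from below, by Jensen's inequality on a small ball. So, for $C$ large,
$$\mu\mapsto\frac{1_\Omega\, e^{H_0-\beta G_S\mu}}{\int_\Omega e^{H_0-\beta G_S\mu}}$$
is a continuous compact map of $\{\mu\in L^2(M):0\leq\mu\leq C,\ \int_M\mu=1\}$ into itself. By Schauder's theorem it has a fixed point $\mu$. The function $u=\frac1n\log\mu$ then solves $Pu+Q_g=\kappa e^{nu}$ in $\Omega$, with volume $1$. (On $\R^n$ the case $\kappa<0$ is due to \cite{HM1}.)
\end{proof}

We end with the example announced in the introduction. The manifold comes from \cite{ES}. On closed manifolds the corresponding obstruction is discussed in \cite{Gov}.

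\begin{lem}\label{non}
Let $M=S^2\times\Sigma$, where $S^2$ has curvature $1$ and $\Sigma$ is a closed surface of curvature $-1$. Let $\Omega=M\setminus\{p\}$ and $0\leq Q\in C^\infty(M)$. Then the equation $Pu+Q_g=Qe^{4u}$ has no solution in $\Omega$ with $e^{4u}\in L^1(\Omega)$.
\end{lem}

\begin{proof}
Here $Q_g=-2$ and $P=\D^2+2\D_{S^2}-2\D_\Sigma$. Write $p=(e,p')$. The function $\vp(\omega,\cdot):=1-\omega\cdot e$ is non-negative and lies in $\ker P$. The integral $\int_MQ_g\vp$ is negative and conformally invariant. Since $M$ is locally conformally flat, we may change $g$ conformally so that it is Euclidean in coordinates $z$ on a ball $B$ centred at $p$. After a rotation, $\vp=c_0(z_1^2+z_2^2)+O(|z|^3)$ with $c_0>0$.

Suppose that $u$ is a solution. In $B$ write $u=v+w$, where
$$v(z):=-\frac1{8\pi^2}\int_B\log|z-\zeta|\,Q(\zeta)e^{4u(\zeta)}d\zeta.$$
Then $w$ is biharmonic in $B\setminus\{0\}$. The mean of $|v|$ over $\{r<|z|<2r\}$ is $O(|\log r|)$. By Jensen's inequality the same holds for $u^+$, and hence for $w^+$. The spherical means of $w$ are linear combinations of $1$, $r^2$, $\log r$ and $r^{-2}$. So the mean of $|w|$ over the annulus is $O(r^{-2})$, and interior estimates give $w=O(|z|^{-2})$.

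Thus $u\in L^1(M)$ and $Pu+Q_g=Qe^{4u}+\mathcal T$ on $M$, where $\mathcal T=\D^2w$ is a distribution of order at most $2$ supported at $p$. It follows that $w=-a(y,y)+O(|y|)$ for a symmetric matrix $a$, and the bound on $w^+$ shows that $a\geq0$. We have
$$-a(y,y)=\big(\tfrac12a_{ij}\de_i\de_j-\tfrac14(\tr a)\D\big)\log|z|,\qquad\D^2\log|z|=-8\pi^2\delta_0.$$
Since $\vp(p)=0$ and $d\vp(p)=0$, this gives $\langle\mathcal T,\vp\rangle=8\pi^2c_0(a_{33}+a_{44})\geq0$. Testing the equation with $\vp$ we arrive at
$$0>\int_MQ_g\vp=\int_MQe^{4u}\vp+\langle\mathcal T,\vp\rangle\geq0,$$
which is absurd.
\end{proof}

\appendix
\section{Appendix}

\begin{lem}[\cite{LS}]\label{leray}
Let $\cD$ be a bounded open subset of a Banach space, and let $(\beta,\mathbf x)\mapsto T_\beta(\mathbf x)$ be continuous and compact on $[\beta_0,\beta_1]\times\bar\cD$. Assume that no $T_\beta$ has a fixed point on $\de\cD$ and that $\deg(I-T_{\beta_0},\cD,0)\neq0$. Then the set $\{(\beta,\mathbf x):T_\beta(\mathbf x)=\mathbf x\}$ has a connected subset which meets both $\{\beta=\beta_0\}$ and $\{\beta=\beta_1\}$.
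\end{lem}

The next lemma is a special case of strong unique continuation for products of second order elliptic operators. By \eqref{paneitz} it applies to $P$ when $n=4$.

\begin{lem}[\cite{LeB}, see also \cite{CK}]\label{ucp}
Let $v$ be a smooth solution of $\D_g^2v+\mathcal Av=0$ on a connected smooth Riemannian manifold, where $\mathcal A$ is a differential operator of order at most $2$ with smooth coefficients. If $v$ vanishes to infinite order at a point, then $v\equiv0$.
\end{lem}

\begin{lem}\label{green}
Near the diagonal of $M\times M$, the function $\cR=G+\log d$ satisfies
$$|\nabla^k\cR|\leq C_k\big(1+d^{\frac52-k}\big),\qquad k\geq0,$$
where the derivatives act on both variables. In particular $\cR$ extends across the diagonal as a $C^2$ function.
\end{lem}

\begin{proof}
Let $G_0$ be the operator with kernel $-\eta(d)\log d$, where $\eta$ is a cut-off function with small support, equal to $1$ near $0$. In local coordinates, Taylor's formula for $d^2$ expands $\log d(x,y)$ as $\log|x-y|_{g(y)}$ plus terms which are homogeneous in $x-y$ of degrees $1,2,\dots$ and smooth in $y$. So $G_0$ is a classical pseudodifferential operator of order $-n$, with principal symbol $\gamma_n|\xi|^{-n}$. Hence $E:=PG_0-\gamma_nI$ is classical of order $-1$. We claim that it has order $-3$.

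For $x=\exp_y(r\omega)$ with $r>0$ small, the kernel of $E$ is
$$-P_x\log d(x,y)=r^{1-n}e_1(y,\omega)+r^{2-n}e_2(y,\omega)+O(r^{3-n}).$$
Since $P$ is a natural operator, the expansion of $g$ in normal coordinates shows that $e_1=0$. It also shows that $e_2$ is a universal $O(n)$-invariant function of $\omega$ and of the curvature tensor at $y$, linear in the latter. Therefore
$$e_2=a_n\Ric(\omega,\omega)+b_n\Scal.$$
To find $a_n$ and $b_n$, take $g=e^{2w}|dx|^2$, where $w$ is a quadratic form. The eikonal equation gives $\log d(x,0)=\log|x|+\frac13w(x)+O(|x|^3)$, with the corresponding bounds for derivatives. As $P=e^{-nw}(-\D)^{n/2}$, we get $e_2=0$ at the origin. The Ricci tensor of such a metric at the origin is arbitrary, so $a_n=b_n=0$.

Thus the kernel of $E$ is $O(d^{3-n})$. A non-zero homogeneous symbol of degree $-j$, with $0<j<n$, has a non-zero homogeneous kernel of degree $j-n$. So the terms of degree $-1$ and $-2$ in the symbol of $E$ vanish, as claimed.

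Finally, $G_0-G=\gamma_n^{-1}GE+\Pi G_0$ has order $-n-3$. By the standard estimates for pseudodifferential kernels, $\nabla^k\cR$ is bounded for $k\leq2$, is $O(|\log d|)$ for $k=3$, and is $O(d^{3-k})$ for $k\geq4$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{ARS} \textsc{Adimurthi, F. Robert, M. Struwe:} \emph{Concentration phenomena for Liouville's equation in dimension four}, J. Eur. Math. Soc. \textbf{8} (2006), 171-180.

\bibitem{AWZ} \textsc{M. Ahmedou, L. Wu, L. Zhang:} \emph{The singular Paneitz equation on four-manifolds: refined blow-up analysis and degree jumps}, arXiv:2611.34424.

\bibitem{BDOP} \textsc{S. Baraket, M. Dammak, T. Ouni, F. Pacard:} \emph{Singular limits for a $4$-dimensional semilinear elliptic problem with exponential nonlinearity}, Ann. Inst. H. Poincar\'e (C) \textbf{24} (2007), 875-895.

\bibitem{Bar} \textsc{R. Bartnik:} \emph{The mass of an asymptotically flat manifold}, Comm. Pure Appl. Math. \textbf{39} (1986), 661-693.

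\bibitem{Bra} \textsc{T. Branson:} \emph{Sharp inequalities, the functional determinant, and the complementary series}, Trans. Amer. Math. Soc. \textbf{347} (1995), 3671-3742.

\bibitem{CC} \textsc{S.-Y. A. Chang, W. Chen:} \emph{A note on a class of higher order conformally covariant equations}, Discrete Contin. Dynam. Systems \textbf{7} (2001), 275-281.

\bibitem{CY} \textsc{S.-Y. A. Chang, P. Yang:} \emph{Extremal metrics of zeta function determinants on $4$-manifolds}, Ann. of Math. \textbf{142} (1995), 171-212.

\bibitem{CL} \textsc{C.-C. Chen, C.-S. Lin:} \emph{Sharp estimates for solutions of multi-bubbles in compact Riemann surfaces}, Comm. Pure Appl. Math. \textbf{55} (2002), 728-771.

\bibitem{CMM} \textsc{M. Clapp, C. Mu\~noz, M. Musso:} \emph{Singular limits for the bi-Laplacian operator with exponential nonlinearity in $\R^4$}, Ann. Inst. H. Poincar\'e (C) \textbf{25} (2008), 1015-1041.

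\bibitem{CK} \textsc{F. Colombini, H. Koch:} \emph{Strong unique continuation for products of elliptic operators of second order}, Trans. Amer. Math. Soc. \textbf{362} (2010), 345-355.

\bibitem{DM} \textsc{Z. Djadli, A. Malchiodi:} \emph{Existence of conformal metrics with constant $Q$-curvature}, Ann. of Math. \textbf{168} (2008), 813-858.

\bibitem{ES} \textsc{M. Eastwood, M. Singer:} \emph{The Fr\"ohlicher spectral sequence on a twistor space}, J. Differential Geom. \textbf{38} (1993), 653-669.

\bibitem{Gov} \textsc{A. R. Gover:} \emph{$Q$ curvature prescription; forbidden functions and the GJMS null space}, Proc. Amer. Math. Soc. \textbf{138} (2010), 1453-1459.

\bibitem{GJMS} \textsc{C. R. Graham, R. Jenne, L. Mason, G. Sparling:} \emph{Conformally invariant powers of the Laplacian, I: Existence}, J. London Math. Soc. \textbf{46} (1992), 557-565.

\bibitem{GZ} \textsc{C. R. Graham, M. Zworski:} \emph{Scattering matrix in conformal geometry}, Invent. Math. \textbf{152} (2003), 89-118.

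\bibitem{HY} \textsc{X. Huang, D. Ye:} \emph{Conformal metrics in $\R^{2m}$ with constant $Q$-curvature and arbitrary volume}, Calc. Var. Partial Differential Equations \textbf{54} (2015), 3373-3384.

\bibitem{Hyd} \textsc{A. Hyder:} \emph{Conformally Euclidean metrics on $\R^n$ with arbitrary total $Q$-curvature}, Anal. PDE \textbf{10} (2017), 635-652.

\bibitem{Hyd2} \textsc{A. Hyder:} \emph{Concentration phenomena to a higher order Liouville equation}, arXiv:2001.08334.

\bibitem{HIM} \textsc{A. Hyder, S. Iula, L. Martinazzi:} \emph{Large blow-up sets for the prescribed $Q$-curvature equation in the Euclidean space}, arXiv:1610.06820.

\bibitem{HMM} \textsc{A. Hyder, G. Mancini, L. Martinazzi:} \emph{Local and nonlocal singular Liouville equations in Euclidean spaces}, Int. Math. Res. Not. (2021), no. 15, 11393-11425.

\bibitem{HM1} \textsc{A. Hyder, L. Martinazzi:} \emph{Conformal metrics on $\R^{2m}$ with constant $Q$-curvature, prescribed volume and asymptotic behavior}, Discrete Contin. Dynam. Systems \textbf{35} (2015), 283-299.

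\bibitem{HM2} \textsc{A. Hyder, L. Martinazzi:} \emph{Gluing metrics with prescribed $Q$-curvature and different asymptotic behaviour in high dimension}, arXiv:1804.09261.

\bibitem{JSY} \textsc{A. Jevnikar, Y. Sire, W. Yang:} \emph{Prescribing $Q$-curvature on even-dimensional manifolds with conical singularities}, arXiv:2206.06006.

\bibitem{KL} \textsc{T. K\"onig, P. Laurain:} \emph{Constant $Q$-curvature metrics with a singularity}, arXiv:2107.11590.

\bibitem{Kui} \textsc{N. H. Kuiper:} \emph{On convex maps}, Nieuw Arch. Wisk. \textbf{10} (1962), 147-164.

\bibitem{LeB} \textsc{P. Le Borgne:} \emph{Unicit\'e forte pour le produit de deux op\'erateurs elliptiques d'ordre $2$}, Indiana Univ. Math. J. \textbf{50} (2001), 353-381.

\bibitem{LS} \textsc{J. Leray, J. Schauder:} \emph{Topologie et \'equations fonctionnelles}, Ann. Sci. \'Ecole Norm. Sup. \textbf{51} (1934), 45-78.

\bibitem{Lin} \textsc{C.-S. Lin:} \emph{A classification of solutions of a conformally invariant fourth order equation in $\R^n$}, Comment. Math. Helv. \textbf{73} (1998), 206-231.

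\bibitem{Mar} \textsc{L. Martinazzi:} \emph{Conformal metrics on $\R^{2m}$ with constant $Q$-curvature and large volume}, Ann. Inst. H. Poincar\'e (C) \textbf{30} (2013), 969-982.

\bibitem{Ndi} \textsc{C. B. Ndiaye:} \emph{Constant $Q$-curvature metrics in arbitrary dimension}, J. Funct. Anal. \textbf{251} (2007), 1-58.

\bibitem{SS} \textsc{T. Senba, T. Suzuki:} \emph{Chemotactic collapse in a parabolic-elliptic system of mathematical biology}, Adv. Differential Equations \textbf{6} (2001), 21-50.

\bibitem{WY} \textsc{J. Wei, D. Ye:} \emph{Nonradial solutions for a conformally invariant fourth order equation in $\R^4$}, Calc. Var. Partial Differential Equations \textbf{32} (2008), 373-386.

\end{thebibliography}
\end{document}
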